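\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\D}{\mathcal D}
\newcommand{\Eind}{\mathsf E_{\mathrm{ind}}}
\newcommand{\Eid}{\mathsf E_{\mathrm{id}}}

\begin{document}
\title{Dictatorship and the conservation of ownership\\ in discrete exchange economies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical characterizations of efficient and strategy-proof mechanisms for indivisible objects find that such mechanisms create private owners. They rely on non-bossiness. We drop that assumption in economies with more objects than agents. Owners can then disappear, but a conservation law remains. An agent's probability of being able to choose any object when rankings are independent equals her probability of receiving the best object when rankings are identical. Consequently, every efficient, strategy-proof and neutral mechanism has a dictator. Under co-ownership, the same law places the agents' shares of control in the core of an endowment game whenever the mechanism selects from the exclusion core.
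\end{abstract}

\section{Introduction}

We study the allocation, without money, of indivisible objects that may belong to groups. \citet{BK} and \citet{Zhang} develop core concepts for such economies, and Zhang expects the core to point toward good mechanisms. The mechanisms in both papers put each shared object in the hands of one owner at a time. When everything is public, Zhang's mechanism lets one agent choose first. Must collective property be handled in this way? Under public ownership their cores equal the set of Pareto efficient allocations, so the question concerns all efficient and strategy-proof mechanisms.

The answer is known for \emph{non-bossy} mechanisms, in which nobody can change the assignments of others without changing her own. These mechanisms assign control rights and let agents trade \citep{Papai,PU}. If they also treat objects symmetrically, they are serial dictatorships \citep{Svensson}. But non-bossiness follows neither from individual incentives nor from efficiency, and \citet{Thomson} argues that its main justification is technical convenience. We do without it, assuming that there are more objects than agents and that all objects are acceptable.

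Our \textbf{first} contribution is to find what is left of ownership. An efficient and strategy-proof mechanism need not guarantee any object to any agent. Call an agent \emph{free} if, given the reports of the others, she can obtain whichever object she wants. At a given profile several agents may be free, or none. We prove that when rankings are drawn independently and uniformly, the expected number of free agents is exactly one. More precisely, each agent is free with the same probability with which she wins the best object when everyone has the same random ranking. The identity holds for every Luce distribution of rankings.

Our \textbf{second} contribution is a dictatorship theorem. An agent who wins whenever all rankings coincide must receive her first choice at every profile. Hence efficiency, strategy-proofness and neutrality imply a dictator. This is a counterpart for house allocation of the theorem of \citet{Gibbard} and \citet{Satt}. If public objects are treated alike, one agent must be given the first claim on all of them.

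Section \ref{s:model} sets up the model. Section \ref{s:law} states the conservation law, Section \ref{s:app} applies it, and Section \ref{s:lit} reviews earlier work. The proofs of the theorems and of the proposition are in the Appendix.

\section{The model}\label{s:model}

There are a set $I$ of $n\ge2$ agents and a set $O$ of $m>n$ objects. Each agent has a \textbf{ranking}, which may be any linear order on $O$. An allocation gives distinct objects to the agents, one each. A \textbf{mechanism} $f$ maps profiles of rankings to allocations. It is \textbf{efficient} if its outcomes are Pareto efficient, and \textbf{strategy-proof} if no agent ever gains by misreporting. It is \textbf{neutral} if renaming the objects in a profile renames them in the outcome in the same way. A \textbf{dictator} is an agent who always receives her first choice. A profile is \textbf{identical} if all rankings in it coincide, and its \textbf{winner} is the agent who receives the common first choice.

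We use two standard facts. First, given the reports of the others, let the \textbf{excluded set} $E_i$ consist of the objects that $i$ cannot obtain by any report. Under a strategy-proof mechanism, $i$ receives her best object outside $E_i$. Second, every efficient allocation results from letting the agents move in some order, each taking her best available object \citep{AS}.

Endowments matter only in Section \ref{s:app}. As in \citet{BK} and \citet{Zhang}, each object $o$ has a nonempty set of owners $C_o$, and a coalition $C$ is endowed with $\omega(C)=\{o:C_o\subset C\}$. Inclusions are weak throughout.

\section{Ownership without non-bossiness}\label{s:law}

\subsection{The problem with owners in bossy mechanisms}

A mechanism \textbf{guarantees} $o$ to $i$ if $o$ never belongs to $E_i$. If an efficient and strategy-proof mechanism is non-bossy, every object but at most one is guaranteed to somebody \citep{PU}. Without non-bossiness there may be no guarantees at all.

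\begin{example}\label{e:promotion}
Let $I=\{1,\dots,n\}$ with $n\ge3$, and fix any set $\mathcal F$ of sequences of $n-1$ distinct objects. Agents $1,\dots,n-1$ choose tentatively in turn, producing $x=(x_1,\dots,x_{n-1})$. If $x\in\mathcal F$, the real choices are made in the order $n,1,\dots,n-1$. Otherwise they are made in the order $1,\dots,n$.

The outcome is efficient, and agent $n$ cannot affect the order. Consider $k<n$. Her predecessors take $B=\{x_1,\dots,x_{k-1}\}$ in the second order. In the first order they take $B$ and one more object $z$, as an induction on $k$ shows. Neither $B$ nor $z$ depends on her report. Truth-telling gives her the best object outside $B$, unless that object is $z$ and $x\in\mathcal F$, in which case she gets the next best. She could obtain $z$ only by making it her tentative choice, and this would reproduce $x$. So the mechanism is strategy-proof.

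Now let $\mathcal F$ contain, for every object $a$, some but not all sequences that start with $a$. Among the identical profiles with $a$ first, agent $n$ wins some and agent $1$ wins the others. Nobody is guaranteed $a$.
\end{example}

\subsection{The conservation law}

Give the objects positive weights $w_o$ that sum to one, and write $w(S)=\sum_{o\in S}w_o$. A \textbf{Luce ranking} is drawn from the top down, each remaining object being chosen with probability proportional to its weight. Equal weights give the uniform distribution.

\begin{definition}
Agent $i$ is \textbf{free} if $E_i=\emptyset$. Her \textbf{share} $s_i(w)$ is the probability that she is free when the others have independent Luce rankings.
\end{definition}

\begin{theorem}\label{t:law}
Let $f$ be efficient and strategy-proof. For every agent $i$ and all weights $w$, the share $s_i(w)$ equals the probability that $i$ wins the identical profile given by a single Luce ranking. In particular, $\sum_{i\in I}s_i(w)=1$.
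\end{theorem}

Thus the $m!$ identical profiles determine exactly how often each agent is free among all $(m!)^n$ profiles.

\begin{example}
Under top trading cycles with private endowments, let each agent other than $i$ point to the owner of her first choice. Then $i$ is free exactly when these arrows form a tree directed toward $i$. Theorem \ref{t:law} says that this has probability $w(\omega(\{i\}))$, which is the weighted form of Cayley's formula.
\end{example}

The proof has three parts. Let $\varphi$ indicate whether a given agent is free. We first show that $\varphi$ is a linear combination of determinants whose entries record the choices of the other agents from fixed menus. We then show that $\varphi$ ignores the lower choices of agents whose first choices are distinct and are ranked last by the rest. Finally, we show that a function with these two properties has the same mean on independent and on identical profiles.

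\section{Two applications}\label{s:app}

The first application concerns public ownership.

\begin{theorem}\label{t:dict}
Under an efficient and strategy-proof mechanism, an agent who wins every identical profile is a dictator. In particular, every efficient, strategy-proof and neutral mechanism has a dictator.
\end{theorem}

When all objects are public, the strong core, the rectified core and the exclusion core all equal the efficient set \citep[Proposition 4]{Zhang}. So every neutral and strategy-proof selection from any of them has a dictator.

The conclusion cannot be strengthened to serial dictatorship, since the order of the other agents may depend on whether their first choices agree with the dictator's. For instance, with four agents let $1$ and $2$ choose first and second, and let $3$ precede $4$ exactly when $1$ and $2$ have the same first choice.

Some restriction on the economy is also needed. With two objects and four agents, let $1$ and $2$ take the objects, and let $1$ choose first exactly when $3$ and $4$ agree. With three agents who may reject objects, use the order $2,1,3$ if agent $3$ rejects everything and the order $1,2,3$ otherwise. Both mechanisms are efficient, strategy-proof and neutral, and neither has a dictator. Our proof does not cover $m=n$, and we leave that case open.

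The second application allows arbitrary endowments. We need only two properties of allocations in the \textbf{exclusion core} of \citet{BK}. They are efficient, and no coalition $C$ can make all its members strictly better off while harming only agents who hold objects in $\omega(C)$.

\begin{proposition}\label{p:core}
If a strategy-proof mechanism always selects from the exclusion core, then $\sum_{i\in C}s_i(w)\ge w(\omega(C))$ for every coalition $C$, with equality for $C=I$. If every object has a single owner, then $s_i(w)=w(\omega(\{i\}))$ for all $i$.
\end{proposition}

So the shares lie in the core of the transferable-utility game $C\mapsto w(\omega(C))$. The proposition also covers selections from Zhang's refined exclusion core, which is contained in the exclusion core.

\section{Related literature}\label{s:lit}

\citet{BK}, \citet{Zhang} and \citet{KCT} relate cores under complex endowments to particular trading algorithms. Our results concern all strategy-proof selections. When each agent owns one object, \citet{Ma} characterizes top trading cycles without non-bossiness, but there individual rationality supplies the guarantees in advance.

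The closest result is that of \citet{Svensson}: the strategy-proof, non-bossy and neutral mechanisms are the serial dictatorships. His axioms imply efficiency, so the hypotheses of Theorem \ref{t:dict} are strictly weaker. \citet{FC} characterize serial dictatorships without non-bossiness by requiring a fixed priority to be respected whenever \emph{any two} agents report the same ranking. When they impose this only at identical profiles, they assume non-bossiness again. \citet{BL} interpret a full menu as complete freedom and study it among group strategy-proof mechanisms.

\citet{Knuth}, \citet{AS} and \citet{Bade} prove that non-bossy efficient mechanisms become equivalent when the roles of agents are randomized. Theorem \ref{t:law} holds agent by agent and allows bossiness. \citet{BH} show that efficiency, strategy-proofness and symmetry do not in general determine the assignment probabilities of a random mechanism.

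Example \ref{e:promotion} builds on the ``lurkers'' of \citet{BG}. Our proof combines adjacent swaps with market clearing, as \citet{BM} do for three agents. The inversion in \eqref{eq:dual} is that of \citet{Block}.

\appendix
\section{Proof of Theorem \ref{t:law}}

Call the given agent $0$ and let $K=I\setminus\{0\}$, so $|K|\le m-2$. For a profile $Q$ of $K$, let $E(Q)$ be her excluded set and let $\varphi(Q)=\mathbf 1\{E(Q)=\emptyset\}$. We write $S+x$ and $S-x$ for adding and removing an element. A ranking has $S$ \emph{on top} (\emph{last}) if it puts $S$ above (below) all other objects. When we say that agents move, we refer to an order that produces the efficient allocation at hand. Since $m>n$, nobody receives her last object.

\subsection{Tools}

For $S\subsetneq O$ and a ranking $\rho$, let $b_S(\rho)\in\mathbb R^O$ be the unit vector $e_x$ of the best object $x$ outside $S$. Its $y$-coordinate is $b_{S,y}(\rho)$. A \textbf{functional} is a linear combination of rankings. It acts linearly on functions of a ranking, and a product of functionals, one per agent, acts on functions of a profile. A functional is \textbf{$Z$-balanced} if it annihilates $\sum_{y\in Z}b_{S,y}$ for every $S$.

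A \textbf{swap} is a functional $(u,a,b,v)-(u,b,a,v)$, where $u$ orders a set $U$ and $v$ orders the remaining objects. We call $U$ its \textbf{prefix}, $u$ its \textbf{ordering}, $(a,b)$ its \textbf{edge} and $v$ its \textbf{tail}. It maps $b_S$ to $e_a-e_b$ if $U\subset S$ and $a,b\notin S$, and to zero otherwise. So it is $Z$-balanced if its edge lies inside or outside $Z$.

For disjoint $U$, $\{a,b\}$ and $X$, let $\Delta^X(U;a,b)$ be the sum, over $U\subset A\subset O\setminus(X\cup\{a,b\})$, of $(-1)^{|A\setminus U|}$ times a swap with prefix $A$ and edge $(a,b)$. By inclusion--exclusion,
\begin{equation}\label{eq:dual}
\Delta^X(U;a,b)\,b_S=\mathbf 1\{S\setminus X=U\}\,(e_a-e_b).
\end{equation}
We take all its rankings to have $X$ last. They may also be taken to start with any prescribed object of $U$. We omit $X$ when it is empty.

\begin{lemma}\label{l:balance}
Let $\emptyset\ne Z\subsetneq H\subset O$. There is a functional $\alpha$ for agent $0$, made of rankings with $H$ on top, such that
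\[
\varphi(Q)=-\sum_{k\in K}\alpha\,\mathbf 1\{f_k(\cdot,Q)\in Z\}
\]
whenever (i) $E(Q)\cap H=\emptyset$ implies $E(Q)=\emptyset$, and (ii) $f(\rho,Q)$ assigns all of $Z$ for every $\rho$ with $H$ on top.
\end{lemma}

\begin{proof}
Take $y\in Z$, $x\in H\setminus Z$ and $\alpha=\Delta^{O\setminus H}(\emptyset;y,x)$. By \eqref{eq:dual} and (i), $\varphi(Q)=\alpha\,\mathbf 1\{f_0(\cdot,Q)\in Z\}$. By (ii), the indicators of all agents sum to $|Z|$, and $\alpha$ annihilates constants.
\end{proof}

Hence a product of functionals annihilates $\varphi$ if (i) and (ii) hold at all its profiles and each agent in $K$ either is $Z$-balanced or never receives an object of $Z$ at these profiles. Condition (i) is trivial for $H=O$. Otherwise we use the next lemma.

\begin{lemma}\label{l:reserve}
Let $V\neq\emptyset$. Suppose that each $k\in K$ either has $V$ on top, or ranks one or more objects of $V$ first and then a \textbf{reserve} outside $V$, where the reserves are distinct. Then (i) holds for every $H\supset V$.
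\end{lemma}

\begin{proof}
As long as the agents without reserves have taken only objects of $V$, each agent with a reserve takes an object of $V$ or her reserve. Suppose that $E(Q)\cap V=\emptyset$ and $x\in E(Q)$. If $x$ is some agent's reserve, let $v$ be her first choice. Otherwise take any $v\in V$. When agent $0$ reports $(x,v,\dots)$, she receives $v$. So $v$ is available until she moves. Earlier movers therefore take objects of $V$ or their own reserves, and an agent with reserve $x$ is not among them. Thus $x$ is available when $0$ moves, a contradiction.
\end{proof}

\subsection{Freedom is a combination of determinants}

A \textbf{pattern} is a family $U=(U_k)_{k\in G}$ of sets of objects, indexed by some $G\subset K$. Write $Y(U)=\bigcup_kU_k$. For $W\supset Y(U)$ with $|W|=|G|$, let
\[
D_{U,W}(Q)=\det\big(b_{U_k,y}(Q_k)\big)_{k\in G,\,y\in W},
\]
with rows and columns in a fixed order. The empty determinant is $1$. Let $\D$ be the span of these functions.

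\begin{lemma}\label{l:det}
$\varphi\in\D$.
\end{lemma}

\begin{proof}
A \textbf{test} gives a swap to each agent in a nonempty set $G\subset K$ and a single ranking to each other agent in $K$, whom we call \textbf{idle}. Its prefixes form a pattern. Order patterns by inclusion of the sets $G$ and of the sets $U_k$. A test with pattern $U$ annihilates $D_{U',W}$ unless $U\le U'$, and in particular unless $Y(U)\subset W$.

Let $\xi\in\D$ and suppose that $\chi=\varphi-\xi$ is not constant. Let $U=(U_k)_{k\in G}$ be the last pattern, in a fixed linear extension of this order, of a test that is nonzero on $\chi$. Write $Y=Y(U)$. We will find a combination of the $D_{U,W}$ that agrees with $\chi$ on all tests with pattern $U$. Subtracting it and repeating eventually leaves a constant, which proves the lemma.

Consider the value on $\chi$ of a test with pattern $U$. It does not depend on the rankings of idle agents or on the tails, because an adjacent transposition in any of them changes it by values of tests with larger patterns. For the same reason, only the first object after each prefix matters. So the value is a function $\tau$ of the orderings and of the \textbf{tuple} of edges, and it is multilinear in the vectors $e_a-e_b$ of the edges. A tuple is \emph{nonzero} if $\tau\ne0$ there for some orderings. To \textbf{difference} an agent is to replace her ordering by a difference of two orderings. Her functional then annihilates every $b_S$.

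With or without differenced agents, the value is zero in the following two cases.
\begin{itemize}
\item[(Z1)] $y\in Y$, all agents in $G$ are $\{y\}$-balanced, and for some set $V$ at least $|V|+1$ undifferenced agents in $G$ rank only objects of $V$ above $y$, given suitable tails. (With $V=\emptyset$: some undifferenced ordering starts with $y$.)
\item[(Z2)] $Z\ne\emptyset$, all agents in $G$ are $Z$-balanced, and at least $|Z|$ undifferenced agents in $G$ have $Z$ on top, given suitable tails.
\end{itemize}
For (Z1), let idle agents rank $y$ last. Then $y$ is always assigned, and never to them, so Lemma \ref{l:balance} applies to $\varphi$. In any $D_{U',W}$ with $Y\subset W$, the test makes column $y$ zero.

For (Z2), let idle agents rank $Z$ last. All of $Z$ is assigned. An idle agent could take an object of $Z$ only after the other $m-|Z|$ objects had been taken by fewer than $n-|Z|$ agents. So Lemma \ref{l:balance} applies again. If $Z\not\subset W$, the $|Z|$ agents choose within $Z$ and cannot make distinct choices in $W$, so the test annihilates $D_{U',W}$. If $Z\subset W$, idle agents choose outside $Z$ because $W\neq O$, and the test makes the columns in $Z$ sum to zero.

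\medskip\noindent\textbf{Step 1: $Y\ne O$, and every nonzero tuple touches every object of $Y$.}

For nonempty $V\subset O$, let $C(V)=\{k\in G:U_k\subsetneq V\}$, and call $k$ \textbf{leaky} if $U_k\not\subset V$. Any other agent in $G$ has $U_k=V$, so her edge lies outside $V$. Call $V$ \textbf{admissible} if the edges of the agents outside $C(V)$ can be fixed so that the following holds. When the edges of $C(V)$ are confined to $V$, the function $\tau$ is not identically zero, and each leaky agent has a \textbf{dead} ordering, at which it is identically zero. On this domain, leaky agents can be differenced against their dead orderings without changing any value. The set $O$ is admissible. In the next two claims, the new domain is part of the old one.

\smallskip\noindent\textbf{Claim 1.} \emph{If $V$ is admissible, $|V|\ge2$, and the edges of $C(V)$ in some nonzero tuple miss $y\in V$, then $V-y$ is admissible.}

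Fix edges as in that tuple. A newly leaky agent has $y$ in her prefix. After differencing the old leaky agents, (Z1) shows that any ordering starting with $y$ is dead.

\smallskip\noindent\textbf{Claim 2.} \emph{If $V$ is admissible and $|V|\ge|C(V)|+2$, then a proper subset of $V$ is admissible.}

Write $C=C(V)$. The edges of $C$ form a multigraph on $V$ with at least two \textbf{trees}, by which we mean components without cycles. By Claim 1 we may assume that no nonzero tuple leaves a vertex isolated. We use the following \emph{move}. Suppose that $k$ has the edge $(a,b)$ in a tree $B$, and $c\notin B\cup U_k$. By multilinearity, one of $(a,c)$ and $(c,b)$ can replace her edge so that the value stays nonzero. Afterwards a proper subset of $B$ is a tree.

Take a nonzero tuple with a tree $Z$ of the least possible size, and call its $|Z|-1$ agents the $Z$-agents. By the move, their prefixes contain $V\setminus Z$. We show that $V\setminus Z$ is admissible, with edges fixed as in this tuple. It suffices to show that if $U_p\subset V$, then every ordering $u_p$ starting with some $y\in Z$ is dead. Suppose not.

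Difference the agents who are leaky for $V$. Keep $u_p$ and the functionals of all agents outside $C$ fixed. Call a tuple of edges for $C$ \emph{allowed} if only $Z$-agents touch $y$; edges may now leave $V$. Take a maximal $P\subset C-p$ such that differencing $P$ gives a nonzero value at some allowed tuple and some orderings, and fix these orderings. Call the agents of $C\setminus P$ other than $p$ \emph{flexible}. By maximality, their orderings do not affect the value at any allowed tuple. For the rest of this claim we consider only allowed tuples with nonzero value, and their graphs have vertex set $O$ and the edges of $C\setminus P$.

By (Z1), $y$ is never isolated. So some $Z$-agent $q$ is flexible. By (Z1) again, no object in the prefix of a flexible agent is isolated, and this includes all of $V\setminus Z$. At most $|C|-|Z|+1<|V\setminus Z|$ edges touch $V\setminus Z$, so some tree lies inside $V\setminus Z$. Apply the move to it, with $c\ne y$, for as long as possible. We reach a tree $B\subset V\setminus Z$ with $|B|\ge2$ whose agents have prefixes containing $O\setminus(B+y)$. These prefixes lie in $V$, so $V=O$. The graph then has a second tree. The same procedure shrinks it to a tree $A$, possibly of another tuple, whose agents have prefixes containing $O\setminus(A+y)$. The trees $A$ and $B$ share no objects and no agents.

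We select $N\in\{A,B\}$ with $|N|\ge2$, and $|N|-1$ flexible agents whose prefixes contain $N-y$. If $|A|\ge2$, let $N$ be the smaller tree, breaking a tie in favor of a tree of which $p$ is an agent, and select among the agents of the other tree. If $|A|=1$, its object is isolated, so it differs from $y$ and lies in the prefix of every agent of $B$. None of these agents can be flexible, so $p$ is the only one and $|B|=2$. In this case take $N=B$ and select $q$.

Use the tuple in which $N$ is a tree, and take $x\in N-y$. Let the selected agents rank $x$ first and the idle agents rank it last. All agents in $G$, except those of $N$, are $\{x\}$-balanced. Suppose that an agent $k$ of $N$ receives $x$. The selected agents move after her, so at most $n-|N|$ agents move before her. They take all of $U_k\supset O\setminus(N+y)$. Since $m>n$, this forces $y\notin N\cup U_k$, and every unselected agent other than $k$ must move before $k$ and take an object of $U_k$. One of these agents is $p$, whose first choice $y$ is then still available. This is impossible. So Lemma \ref{l:balance} shows that the test annihilates $\varphi$. It also annihilates $\xi$, since the prefixes of $p$, of the agents of $N$ and of the selected agents cover $O$. This contradiction proves Claim 2.

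\smallskip
Now suppose that Step 1 is false. If $Y=O$, start from $O$. Otherwise some nonzero tuple misses an object $t\in Y$. Then start from $O-t$, which is admissible by Claim 1, so that no edge touches $t$ from now on. By Claim 2 we reach an admissible $V$ with $|V|\le|C|+1$, where $C=C(V)$. In either case $Y\not\subset V$, so some agent is leaky. No agent has $U_k=V$, since otherwise (Z2) with $Z=V$ would make every value zero after the leaky agents are differenced.

Take a nonzero test in the domain of $V$. Let the reserve of a leaky agent be the first object of her ordering outside $V$. It is not her first choice, by (Z1) with the other leaky agents differenced. Two leaky agents cannot have the same reserve, by (Z1) applied to $V$, these two agents and $C$, again with the other leaky agents differenced.

Let $s$ be the reserve of a leaky agent $q$. Choose tails so that the agents in $C$ rank $V$ on top and $s$ next. Let each idle agent rank an object of $V$ first, then a reserve of her own that differs from $t$, and $t$ last (ignore $t$ if $Y=O$). Enough reserves exist, because
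\[
m-|V|-|G\setminus C|-1\ \ge\ m-|G|-2\ \ge\ |K\setminus G|.
\]
Apply Lemma \ref{l:balance} with $H=V+s$ and $Z=\{s\}$. Condition (i) follows from Lemma \ref{l:reserve}. Condition (ii) holds because $0$, $q$ and the agents in $C$ number more than $|V|$ and rank only objects of $V$ above $s$. While $s$ is available, $0$ and $C$ take only objects of $V$, and everyone else takes an object of $V$ or her reserve. So within $K$ only $q$ and $C$ can receive $s$, and they are $\{s\}$-balanced. Hence the test annihilates $\varphi$. It annihilates $\xi$ too: either $Y=O$, or column $t$ becomes zero in every determinant with $Y\subset W$. This contradiction completes Step 1.

\medskip\noindent\textbf{Step 2: identifying $\tau$.}

Fix $z\notin Y$. By multilinearity it suffices to consider tuples $(\sigma(k),z)_{k\in G}$, where $\sigma(k)\notin U_k+z$. Let $W=\sigma(G)$. By Step 1, such a tuple is zero unless $W\supset Y$. By (Z2) with $Z=W+z$, it is zero unless $|W|=|G|$.

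Fix such a $W$ and let $H=W+z$. For edges inside $H$, choose tails so that all agents in $G$ have $H$ on top. Let idle agents rank $z$ first and then distinct reserves outside $H$. If $0$ also has $H$ on top, all of $H$ is assigned and no idle agent receives an object of $W$. By Lemmas \ref{l:balance} and \ref{l:reserve}, the test annihilates $\varphi$ whenever all agents in $G$ are $Z$-balanced for some nonempty $Z\subset W$. We use this twice.

First, difference any $k$ in the tuple given by $\sigma$, and take $Z=\{\sigma(k)\}$. This test also annihilates $\xi$. So the value $\tau(\sigma)$ does not depend on the orderings.

Second, let two such bijections $\sigma,\sigma':G\to W$ differ by one cycle on a set $J$ of agents. Give each $k\in J$ the edge $(\sigma(k),\sigma'(k))$ and take $Z=\sigma(J)$. The edge vectors of $J$ sum to zero, so this test also annihilates $\xi$. Expanding it and dropping the terms with repeated objects gives $\tau(\sigma)+(-1)^{|J|}\tau(\sigma')=0$.

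Therefore $\tau(\sigma)=c_W\operatorname{sgn}\sigma$ for a constant $c_W$, and $\sum_Wc_WD_{U,W}$ is the required combination.
\end{proof}

\subsection{Uncontested first choices}

\begin{lemma}\label{l:tails}
Let $T\subset K$ and let $X=\{x_k:k\in T\}$ consist of $|T|$ distinct objects. Fix a ranking with $X$ last for each agent in $K\setminus T$. Then $\varphi$ is constant on the profiles in which every $k\in T$ ranks $x_k$ first.
\end{lemma}

\begin{proof}
At these profiles, whatever $0$ reports, some object outside $X$ stays unassigned. To see this, consider the moment when the last of them would be taken. Until then only $T$ and $0$ take objects of $X$, and the first choice of each member of $T$ who has moved is gone. So at most one agent of $T+0$ holds an object outside $X$. This gives $m-|X|\le|K\setminus T|+1$, contradicting $m>n$. Consequently,
\begin{equation}\label{eq:spare}
\text{nobody receives an object that she ranks below all of }O\setminus X.
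\end{equation}
For each $k\in T$, fix a \textbf{plain} ranking, which lists $x_k$, then $O\setminus X$, then the rest. Let $Q^0$ be the profile in which all of $T$ is plain.

\medskip\noindent\textbf{Step 1: $\varphi(Q)\ge\varphi(Q^0)$.}
Let $\varphi(Q)=0$ and $Q\ne Q^0$. We make one more agent plain while keeping $\varphi=0$. Suppose first that $x_k\in E(Q)$ for some $k$ who is not plain. When $0$ ranks $x_k$ first, only $0$ or $k$ can receive it, because earlier movers in $T$ take their first choices. So $k$ receives it, and by strategy-proofness she still does after becoming plain.

Otherwise, take $a\in E(Q)$ and any $k\in T$ who is not plain. Let $0$ report $(a,x_k,\dots)$. She receives $x_k$, so $x_k$ is excluded for $k$. Make $k$ plain. If $\varphi$ became $1$, agent $0$ would receive $a$. This object lies outside $X$ or is the first choice of a previously plain agent. By \eqref{eq:spare}, all the other members of $T$, including $k$, would then receive their first choices, a contradiction.

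\medskip\noindent\textbf{Step 2: symmetrization.}
Draw one of the $n!$ mechanisms obtained from $f$ by renaming the agents, uniformly at random. Let $\mu_S(Q)$ be the probability that an agent's excluded set is $S$ when the others report $Q$. This is the same symmetric function for every agent. Step 1 applies to each renamed mechanism, so it suffices to show that $\mu_\emptyset$ is constant on our domain.

For $k\in T$, consider functions of the rankings that start with $x_k$. Let $F_{k,x_k}$ be the constants. For $y\in X-x_k$, let $F_{k,y}$ be spanned by the $b_{S,y}$ with $x_k\in S$, $y\notin S$ and $S\cup X\ne O$. These spanning functions, over all $y$, are linearly independent together with the constant: the functional $\Delta(S;y,s)$ with $s\notin S\cup X$ picks out $b_{S,y}$. By \eqref{eq:spare}, the indicator that $k$ receives $y$ lies in $F_{k,y}$ as a function of her own ranking.

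Extend these functions to a basis for each $k$, and expand $\mu_\emptyset$ in the product basis. By Lemma \ref{l:balance} with $H=O$ and $Z=\{y\}$, every term has a factor in some $F_{k,y}$, for each $y\in X$. As $|T|=|X|$, every nonconstant term is a multiple of $\prod_{k\in J}b_{U_k,\sigma(k)}$. Here $J\subset T$, $x_k\in U_k$, and $\sigma$ is a bijection from $J$ to $X_J=\{x_k:k\in J\}$ with $\sigma(k)\notin U_k$. The coefficient of this term is $\Delta\mu_\emptyset$, where $\Delta$ applies $\Delta(U_k;\sigma(k),s_k)$, with $s_k\notin U_k\cup X$, to each $k\in J$ and makes $T\setminus J$ plain. We must show that it is zero.

By Lemma \ref{l:det} and \eqref{eq:dual}, $\Delta\mu_\emptyset$ is unchanged if the first choices $X_J$ are reassigned within $J$, subject to $x_k\in U_k$. Reassign them so that the permutation $\pi:x_k\mapsto\sigma(k)$ has as few cycles as possible. Write $d(S)=\Delta\mu_S$.

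\medskip\noindent\textbf{Step 3: two restrictions on $d$.}
We show that for each $k\in J$, with $y=\sigma(k)$,
\begin{gather}
\textstyle\sum_{S\subset X_J-y}d(S)=0,\label{eq:sum}\\
d(S)\ne0\text{ and }y\notin S\ \Longrightarrow\ S\subset U_k-x_k.\label{eq:supp}
\end{gather}
Let $g_S(q)$ be the result of applying $\Delta$ to $\mu_S$ with the functional of $k$ replaced by a single ranking $q$. Let $0$ report any $p$, and let $k$ report any $q$ that starts with $x_k$. Then $y$ is assigned within $J+0$. The functionals of $J-k$ are $\{y\}$-balanced and annihilate constants, and $J-k\neq\emptyset$. So symmetry gives
\begin{equation}\label{eq:twins}
\sum_{S\not\ni y}g_S(q)\,b_{S,y}(p)+\sum_{S\not\ni y}g_S(p)\,b_{S,y}(q)=0.
\end{equation}
For $x_k\in R\subset U_k$, define $\gamma(S,R)=\Delta(R;y,s_k)\,g_S$, using rankings that start with $x_k$. Thus $\gamma(S,U_k)=d(S)$. Apply this functional to $q$ in \eqref{eq:twins}. If $A$ is the set of objects above $y$ in $p$, we obtain
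\begin{equation}\label{eq:upper}
\sum_{S\supset A,\ S\not\ni y}\gamma(S,R)=-g_R(p).
\end{equation}

The right side is zero if the first object $a$ of $p$ outside $R$ is preceded by no object of $X_J$. Indeed, if $k$ had the excluded set $R$, then by reporting $(x_k,a,\dots)$ she would receive $a$. Before she moves, $0$ takes no object of $X_J$. By \eqref{eq:spare}, neither does anyone in $K\setminus J$, so the members of $J-k$ take their first choices. Then $x_k$ is available to her, a contradiction.

In two cases we can choose $p$ in this way. If $A\cap X_J=\emptyset$, any order of $A$ will do. Taking $R=U_k$ and the alternating sum of \eqref{eq:upper} over these $A$ gives \eqref{eq:sum}. If $A\not\subset R$, let $p$ start outside $R$. Downward induction on $A$ then gives $\gamma(S,R)=0$ whenever $y\notin S$ and $S\not\subset R$.

Finally, let $x_k\in S\subset U_k$. Applying the functionals for $S$ and $U_k$ to $p$ and $q$ in \eqref{eq:twins} gives $\gamma(S,U_k)=-\gamma(U_k,S)$. If $S\ne U_k$, the right side is zero by the previous paragraph. If $S=U_k$, the equation itself forces zero. This proves \eqref{eq:supp}.

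\medskip\noindent\textbf{Step 4: conclusion.}
Consider the nonempty sets $S\subset X_J$ with $d(S)\ne0$. By \eqref{eq:supp}, $x_k\in S$ implies $\sigma(k)\in S$, so each of them is a union of cycles of $\pi$. Suppose that two of them, $S$ and $S'$, are not nested. Take $x_k\in S\setminus S'$ and $x_\ell\in S'\setminus S$. By \eqref{eq:supp}, $x_\ell\in U_k$ and $x_k\in U_\ell$. Exchanging these two first choices merges two cycles of $\pi$, contrary to our choice. So the sets are nested, and some $y\in X_J$ belongs to all of them. For this $y$, equation \eqref{eq:sum} reads $d(\emptyset)=0$.
\end{proof}

\subsection{Averaging}

Let $\Eind$ and $\Eid$ denote expectations under independent and under identical Luce rankings. Call a pattern $F=(U_k)_{k\in G}$ \textbf{closed} if $|Y(F)|=|G|$, and then write $D_F=D_{F,Y(F)}$. Let $M_F$ be the matrix $(\mathbf 1\{y\notin U_k\})_{k\in G,\,y\in Y(F)}$. A nonempty closed pattern is \textbf{regular} if $M_F$ is nonsingular. A matching of agents to objects of $Y(F)$ is \textbf{inner} if each $k$ is matched inside $U_k$, and \textbf{outer} if each $k$ is matched outside $U_k$.

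If $M_F$ is singular, both expectations of $D_F$ vanish. Indeed, $\Eind D_F$ is a multiple of $\det M_F$. If $D_F\neq0$ at an identical profile, ordering the objects by the common ranking and the agents by their choices makes $M_F$ triangular with unit diagonal.

Let $c$ be a formal linear combination of determinants, and let $F$ be closed, with $Y=Y(F)$. Define the \textbf{quotient} $c/F$, a formal combination for the agents $K\setminus G$ and objects $O\setminus Y$, as follows. Keep only the determinants whose patterns have the set $U_k$ for each $k\in G$. Delete the rows $G$, delete $Y$ from the columns and from the remaining sets, and attach the sign of the Laplace expansion along the block $G\times Y$.

Suppose that $F$ has a perfect outer matching $\sigma$, and take $s\notin Y$. Apply $\Delta(U_k;\sigma(k),s)$ to each $k\in G$, and let the other agents rank $Y$ last. By \eqref{eq:dual}, the surviving determinants are those kept in $c/F$, and they become block triangular. So
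\begin{equation}\label{eq:quot}
\text{the result of this operation on $c$ is the function }\operatorname{sgn}(\sigma)\cdot c/F.
\end{equation}

\begin{lemma}\label{l:average}
If $c/F$ is the zero function for every regular $F$, then $\Eind c=\Eid c$.
\end{lemma}

\begin{proof}
We allow any sets of agents and objects with $|O|>|K|$, since we will pass to quotients. Let $L$ be either expectation. We claim that if $W\ne Y(U)$, then
\begin{equation}\label{eq:peel}
L D_{U,W}=\sum_{y\in W\setminus Y(U)}\frac{w_y}{w((O\setminus W)+y)}\sum_{k\in G}\pm L D_{U^{-k},W-y},
\end{equation}
where $U^{-k}$ omits agent $k$ and the signs are those of the cofactors.

Fix $y\in W\setminus Y(U)$ and let $B=(O\setminus W)+y$, which no $U_k$ meets. The first object of $B$ in a Luce ranking is $x$ with probability $w_x/w(B)$, independently of what precedes it. So if column $y$ is replaced by column $x\in B$, the expectation is proportional to $w_x$. The sum of these determinants over $x\in B$ equals the determinant with a column of ones in place of $y$. Expanding along that column shows that $LD_{U,W}$ equals the term for $y$ in \eqref{eq:peel}. This proves the claim if there is only one such $y$. If there are two, then $LD_{U,W}=0$, so all terms vanish. For $\Eind$ this is because the two expected columns are proportional, and for $\Eid$ because nobody chooses the worse of the two objects.

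Iterate \eqref{eq:peel} until all patterns are closed, and let $\kappa(c)$ be the resulting coefficient of the empty determinant. It does not depend on $L$. The sequences of deletions that end at a closed pattern $F$ are exactly those that reduce the quotient by $F$ to the empty determinant, with the same weights and signs. Hence
\begin{equation}\label{eq:expand}
Lc=\kappa(c)+\sum_{F\text{ regular}}LD_F\cdot\kappa(c/F).
\end{equation}
If $c$ is the zero function, then so is $c/F$ for regular $F$, by \eqref{eq:quot}. By \eqref{eq:expand} and induction on the number of agents, $\kappa$ therefore vanishes on every formal combination that is the zero function. Under the hypothesis of the lemma, \eqref{eq:expand} now gives $\Eind c=\kappa(c)=\Eid c$.
\end{proof}

\begin{lemma}\label{l:quot}
If $c$ represents $\varphi$, then $c/F$ is the zero function for every regular $F$.
\end{lemma}

\begin{proof}
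We use a fact of \citet{DM}. Take a bipartite graph with equally many agents and objects whose maximum matchings miss exactly one object, and let $N$ be the set of objects missed by some maximum matching. Then exactly $|N|-1$ agents are adjacent to $N$, and they can be matched onto $N-x$ for every $x\in N$.

Let $F=(U_k)_{k\in G}$ be nonempty and closed, with $Y=Y(F)$. A \textbf{certificate} for $F$ is a pair $T\subset G$, $X\subset Y$ such that:
\begin{itemize}
\item $T$ has both an inner and an outer matching onto $X$;
\item the submatrix of $M_F$ on $(G\setminus T)\times(Y\setminus X)$ is nonsingular;
\item if $F$ has no perfect inner matching, each object of $X$ is missed by some maximum inner matching.
\end{itemize}
A regular pattern has the empty certificate. We prove the conclusion for every pattern with a certificate, by downward induction on $\sum_k|U_k|$.

We first obtain a certificate with $T\ne\emptyset$ and $U_k\cap X=\emptyset$ for all $k\notin T$. Any certificate yields a perfect outer matching, so $(G,Y)$ will do if there is a perfect inner matching. Suppose there is none. Exchanging zeros and ones lowers the rank of a matrix by at most one. So the given certificate $(T,X)$ yields an inner matching that misses only one object. Let $N$ be as above for inner matchings, and let $T'$ be the agents whose sets meet $N$. Then $X\subset N$ and $T\subset T'$, and $T'\ne\emptyset$ because $N\subset Y$.

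In the nonsingular submatrix, the rows outside $T'$ are all ones on $N\setminus X$. Subtract one column of $N\setminus X$ from the others in $N\setminus X$. The matrix becomes block triangular, and both diagonal blocks are nonsingular. One block shows that $T'\setminus T$ has linearly independent rows on $N\setminus X$, and hence an outer matching onto $(N\setminus X)-x$ for some $x\in N\setminus X$. The other block equals the submatrix on $(G\setminus T')\times((Y\setminus N)+x)$. So $(T',N-x)$ is a certificate of the required kind. Rename it $(T,X)$.

Take a perfect outer matching $\sigma$ with $\sigma(T)=X$, an inner matching $k\mapsto x_k$ of $T$ onto $X$, and $s\notin Y$. Apply $\Delta(U_k;\sigma(k),s)$ to each $k\in T$, with $x_k$ first. Apply $\Delta^X(U_k;\sigma(k),s)$ to each $k\in G\setminus T$. Let the other agents rank $Y$ last, with $X$ at the very bottom. By Lemma \ref{l:tails}, this annihilates $\varphi$. By \eqref{eq:dual} and \eqref{eq:quot}, it follows that $\sum_{F'}c/F'$ is the zero function, where $F'$ ranges over the patterns obtained by adding objects of $X$ to the sets of $G\setminus T$.

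Each $F'$ is closed and has the certificate $(T,X)$. The first two conditions are unaffected. For the third, if $F'$ has no perfect inner matching, the maximum inner matchings of $F$ remain maximum. By induction, every term with $F'\ne F$ vanishes. So $c/F$ vanishes too.
\end{proof}

Lemmas \ref{l:det}, \ref{l:average} and \ref{l:quot} give $\Eind\varphi=\Eid\varphi$. It remains to note that at an identical profile, $0$ is free if and only if she wins. A free agent clearly wins. Conversely, suppose that she can obtain the common first choice $a$ but not some $x$. Reporting $(x,a,\dots)$, she would receive $a$, so she would move first and $x$ would be available. This contradiction proves Theorem \ref{t:law}. \qed

\section{Proofs of Theorem \ref{t:dict} and Proposition \ref{p:core}}

\begin{proof}[Proof of Theorem \ref{t:dict}]
If $i$ wins every identical profile, then $s_i(w)=1$ by Theorem \ref{t:law}. Every profile has positive probability, so $i$ is always free and always receives her first choice. Any two identical profiles differ by a renaming of the objects, so under neutrality they have the same winner.
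\end{proof}

\begin{proof}[Proof of Proposition \ref{p:core}]
Consider an identical profile with first choice $a$, and suppose that its winner $j$ is not in $C_a$. List the members of $C_a$ from the best off to the worst off. Give $a$ to the first, give each later member the object of the preceding one, and give $j$ the object of the last. Every member of $C_a$ gains, and only $j$, who held $a\in\omega(C_a)$, loses. This is impossible in the exclusion core. So the winner belongs to $C$ whenever $a\in\omega(C)$, which has probability $w(\omega(C))$. Theorem \ref{t:law} gives the inequalities and the equality for $I$. With single owners, the lower bounds for individual agents sum to one, so each holds with equality.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Abdulkadiro\u{g}lu and S\"onmez(1998)]{AS} Abdulkadiro\u{g}lu, A. and T. S\"onmez (1998): ``Random serial dictatorship and the core from random endowments in house allocation problems,'' \emph{Econometrica}, 66, 689--701.
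\bibitem[Bade(2020)]{Bade} Bade, S. (2020): ``Random serial dictatorship: The one and only,'' \emph{Mathematics of Operations Research}, 45, 353--368.
\bibitem[Bade and Gonczarowski(2016)]{BG} Bade, S. and Y. A. Gonczarowski (2016): ``Gibbard--Satterthwaite success stories and obvious strategyproofness,'' arXiv:1610.04873.
\bibitem[Balbuzanov and Kotowski(2019)]{BK} Balbuzanov, I. and M. H. Kotowski (2019): ``Endowments, exclusion, and exchange,'' \emph{Econometrica}, 87, 1663--1692.
\bibitem[Basteck and Lojkine(2025)]{BL} Basteck, C. and U. Lojkine (2025): ``Power and freedom in mechanisms,'' arXiv:2512.10112.
\bibitem[Ben Zaquen and Holzman(2026)]{BH} Ben Zaquen, M. and R. Holzman (2026): ``The domain of RSD characterization by efficiency, symmetry, and strategy-proofness,'' arXiv:2602.01224.
\bibitem[Block and Marschak(1960)]{Block} Block, H. D. and J. Marschak (1960): ``Random orderings and stochastic theories of responses,'' in \emph{Contributions to Probability and Statistics}, Stanford University Press, 97--132.
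\bibitem[Bogomolnaia and Moulin(2001)]{BM} Bogomolnaia, A. and H. Moulin (2001): ``A new solution to the random assignment problem,'' \emph{Journal of Economic Theory}, 100, 295--328.
\bibitem[Dulmage and Mendelsohn(1958)]{DM} Dulmage, A. L. and N. S. Mendelsohn (1958): ``Coverings of bipartite graphs,'' \emph{Canadian Journal of Mathematics}, 10, 517--534.
\bibitem[Feng and Coreno(2026)]{FC} Feng, D. and J. Coreno (2026): ``Breaking ties among equals: Serial and sequential dictatorships in house allocation,'' arXiv:2407.14101, revised version.
\bibitem[Gibbard(1973)]{Gibbard} Gibbard, A. (1973): ``Manipulation of voting schemes: A general result,'' \emph{Econometrica}, 41, 587--601.
\bibitem[Klaus et al.(2026)]{KCT} Klaus, B., Y. Chen, and A. Tri\^eu (2026): ``Serial top trading cycles and the exclusion core in mixed-ownership object allocation problems,'' arXiv:2610.04015.
\bibitem[Knuth(1996)]{Knuth} Knuth, D. E. (1996): ``An exact analysis of stable allocation,'' \emph{Journal of Algorithms}, 20, 431--442.
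\bibitem[Ma(1994)]{Ma} Ma, J. (1994): ``Strategy-proofness and the strict core in a market with indivisibilities,'' \emph{International Journal of Game Theory}, 23, 75--83.
\bibitem[P\'apai(2000)]{Papai} P\'apai, S. (2000): ``Strategyproof assignment by hierarchical exchange,'' \emph{Econometrica}, 68, 1403--1433.
\bibitem[Pycia and \"Unver(2017)]{PU} Pycia, M. and M. U. \"Unver (2017): ``Incentive compatible allocation and exchange of discrete resources,'' \emph{Theoretical Economics}, 12, 287--329.
\bibitem[Satterthwaite(1975)]{Satt} Satterthwaite, M. A. (1975): ``Strategy-proofness and Arrow's conditions,'' \emph{Journal of Economic Theory}, 10, 187--217.
\bibitem[Svensson(1999)]{Svensson} Svensson, L.-G. (1999): ``Strategy-proof allocation of indivisible goods,'' \emph{Social Choice and Welfare}, 16, 557--567.
\bibitem[Thomson(2016)]{Thomson} Thomson, W. (2016): ``Non-bossiness,'' \emph{Social Choice and Welfare}, 47, 665--696.
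\bibitem[Zhang(2020)]{Zhang} Zhang, J. (2020): ``Cores in discrete exchange economies with complex endowments,'' arXiv:2005.09351, version of April 2021.
\end{thebibliography}
\end{document}
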